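\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\trop}{\mathrm{trop}}

\begin{document}

\title[The non-uniformizable locus of $t$-motives]
{Quasi-compactness of the non-uniformizable locus for Anderson $t$-motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a family of Anderson $t$-motives over an affinoid space. We prove
that its non-uniformizable fibres form a finite union of affinoid
subdomains, as was predicted by B\"ockle and Hartl. This is deduced from an
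explicit necessary and sufficient condition for uniformizability, valid in
every rank and dimension. The condition is read off from the Newton polygon
of a single scalar Frobenius equation.
\end{abstract}
\maketitle

\section*{Introduction}

Let $C$ be an algebraically closed field containing $\F_q$ and complete for
a non-trivial non-archimedean absolute value. The basic example is the
completion $\C_\infty$ of an algebraic closure of $\F_q((1/\theta))$. Denote
by $T=C\langle t\rangle$ the ring of series $f=\sum f_jt^j$ with $f_j\to0$,
and set $\sigma(f)=\sum f_j^qt^j$. For $f\ne0$, let
$$\|f\|=\max_j|f_j|,\qquad d(f)=\max\{j\ |\ |f_j|=\|f\|\}$$
be its Gauss norm and its Weierstrass degree.

A {\it $\tau$-module} is a free $T$-module $M$ of finite rank with a
bijective $\sigma$-linear map $\tau:M\to M$. It is {\it trivial} if it has a
basis fixed by $\tau$. The $t$-motive of an abelian $t$-module $E$ over
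$\C_\infty$ gives a $\tau$-module by extension of scalars. Anderson proved
that this $\tau$-module is trivial if and only if $E$ is uniformizable, that
is, the exponential of $E$ is surjective \cite[Theorem 4]{An}. All Drinfeld
modules are uniformizable. An example of Anderson and Coleman \cite{An}
shows that this fails already in dimension $2$.

B\"ockle and Hartl \cite{BH} studied uniformizability in families and proved
that the uniformizable locus is open in the Berkovich topology. In the
introduction to \cite{BH} they put forward a much stronger statement: over an
affinoid base, this locus should be the complement of a quasi-compact rigid
analytic subspace. Their evidence came from examples, in particular from a
family of rank $2$ computed by Pink. Openness alone does not give this.
Indeed, Subsection \ref{S4.3} contains a closely related open condition which
fails at exactly one non-classical point.

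The difficulty is that triviality is a question of convergence. Formal
solutions in $C[[t]]$ always exist, and one has to decide whether their
infinitely many coefficients can be chosen so as to tend to $0$. Over a local
field, Gardeyn \cite{Ga1,Ga2} related this question to the semistable
reduction of the motive. Grishkov and Logachev \cite{GL}, cf.\ also
\cite{EGL}, treated certain $t$-motives of dimension $2$ by passing to a
scalar equation and solving it coefficient by coefficient. For Drinfeld
modules, Khaochim and Papanikolas \cite{KP} used Newton polygons to construct
trivializations.

We prove the statement of B\"ockle and Hartl for all families of
$\tau$-modules, and hence for all families of $t$-motives
(Theorem \ref{T2.2}). It follows from a finite criterion
(Theorem \ref{T2.3}). Suppose $M$ has rank $r$, the vectors
$m,\tau m,\dots,\tau^{r-1}m$ are linearly independent, and
$$a_0m+a_1\tau m+\dots+a_r\tau^rm=0,\qquad a_i\in T,\ a_r\neq0 .$$
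{\it Then $M$ is trivial if and only if $d(a_i)\leqslant d(a_r)$ whenever
$(q^i,-\log\|a_i\|)$ lies on the lower convex hull of all these points.}

The use of a scalar equation is as in \cite{GL}, and the idea that
uniformizability should be visible in a reduction goes back to Gardeyn. Our
proof needs no integral model. We show that the above inequalities keep the
$\tau$-orbit of a suitable multiple of $m$ close to a finite-dimensional
$C$-vector space. Lang's theorem then produces an invariant vector.

As applications, we show that uniformizability is a semi-algebraic condition,
and we find all uniformizable members of the family
$t\mapsto\theta+A\tau+\tau^2$, $A\in\mathrm{M}_2(\C_\infty)$, considered in
\cite{GL}. The paper \cite{BH} also allows $\tau$-sheaves in which $\tau$ is
not bijective on the unit disc. This does not happen for $t$-motives, and
Subsection \ref{S4.3} shows that bijectivity cannot be dropped.

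\section{Scalar equations of $\tau$-modules}\label{S1}

Let $O$, $\m$ and $k$ be the valuation ring of $C$, its maximal ideal and its
residue field. The ring $T$ is a principal ideal domain. Its units are the
elements $c(1+g)$ with $c\in C^*$ and $\|g\|<1$.

Both $\|\cdot\|$ and $d$ extend to homomorphisms on $F^*$, where
$F=\mathrm{Frac}\,T$. The map $\sigma$ extends to an automorphism of $F$, and
$$\|\sigma f\|=\|f\|^q,\qquad d(\sigma f)=d(f).$$
Let $O_F$ be the valuation ring of $F$ and $\m_F$ its maximal ideal. The
residue field is $k(t)$, and reduction is denoted by a bar. If $\|f\|=1$ then
$d(f)=\deg\bar f$, where $\deg$ is the order of the pole at $t=\infty$. The
norm of a vector or a matrix is the maximum of the norms of its entries.

\subsection{}\label{S1.1}

After a choice of basis, a $\tau$-module has the form $M=T^r$ with
$\tau y=\Phi\,\sigma(y)$ and $\Phi\in\GL_r(T)$. It is trivial if and only if
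$\Psi=\Phi\,\sigma(\Psi)$ for some $\Psi\in\GL_r(T)$. The following facts are
standard.

\begin{Lem}\label{L1.1}
A $\tau$-module is trivial in each of the following cases:

{\rm a)} $\|\Phi-1\|<1$;

{\rm b)} it has rank $1$;

{\rm c)} it is an extension of a trivial $\tau$-module by a trivial
$\tau$-module.
\end{Lem}

\begin{proof}
In case a), take the convergent product
$\Psi=\Phi\,\sigma(\Phi)\,\sigma^2(\Phi)\cdots$. In case b), we have
$\Phi=c(1+g)$, and multiplying the basis vector by a $(q-1)$-th root of
$c^{-1}$ brings us to case a).

For c), lift an invariant basis of the quotient. The lifts can be corrected
to invariant vectors provided that $1-\sigma$ is surjective on $T$. To solve
$g-\sigma g=f$, solve the equations $g_j-g_j^q=f_j$ in $C$, taking
$g_j=\sum_{n\geqslant0}f_j^{q^n}$ whenever $|f_j|<1$. Then $g_j\to0$.
\end{proof}

\subsection{}\label{S1.2}

Let $M$ be a $\tau$-module of rank $r$. Call $m\in M$ {\it cyclic} if
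$m,\tau m,\dots,\tau^{r-1}m$ are linearly independent over $T$. Equivalently,
the vectors $\tau^nm$, $n\geqslant0$, span $M\otimes_TF$.

\begin{Lem}\label{L1.2}
Let $e_1,\dots,e_r$ be a basis of $M$, and let $S\subset C$ have at least
$q^r$ elements. Then $\sum x_ie_i$ is cyclic for some $x_1,\dots,x_r\in S$.
\end{Lem}

\begin{proof}
For $m=\sum x_ie_i$, the determinant $\det(m,\dots,\tau^{r-1}m)$ equals
$$\sum_{i_0,\dots,i_{r-1}}x_{i_0}x_{i_1}^q\cdots x_{i_{r-1}}^{q^{r-1}}\,
\det(e_{i_0},\tau e_{i_1},\dots,\tau^{r-1}e_{i_{r-1}}).$$
Different tuples $(i_0,\dots,i_{r-1})$ give different monomials, by the
uniqueness of expansions in base $q$. For each $j$, the vectors
$\tau^je_1,\dots,\tau^je_r$ form a basis. So we can choose $i_0,i_1,\dots$
successively to make the corresponding coefficient non-zero. We obtain a
non-zero polynomial over $T$ of degree $<q^r$ in each variable, and it cannot
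vanish on $S^r$.
\end{proof}

Let $F\{\tau\}$ be the twisted polynomial ring, in which
$\tau f=\sigma(f)\tau$. An {\it equation} of a cyclic vector $m$ is an
operator $L=\sum_{i=0}^ra_i\tau^i\in F\{\tau\}$ such that $a_r\ne0$ and
$Lm=0$. It exists and is unique up to a left factor from $F^*$. We have
$a_0\ne0$, because $\tau m,\dots,\tau^rm$ are linearly independent.

\subsection{}\label{S1.3}

Let $L=\sum_{i=0}^ra_i\tau^i\in F\{\tau\}$ with $a_r\ne0$. Its {\it Newton
polygon} is the lower convex hull of the points $(q^i,-\log\|a_i\|)$ with
$a_i\ne0$. Call an index $i$ {\it dominant} if its point lies on this
polygon, not necessarily at a vertex. Call $L$ {\it balanced} if
\begin{equation}\label{E1.1}
d(a_i)\leqslant d(a_r)\quad\text{for all dominant } i .
\end{equation}
Neither the set of dominant indices nor condition \eqref{E1.1} changes when
$L$ is replaced by $fLc$, where $f\in F^*$ and $c\in C^*$.

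For $\rho\in|C^*|$, set
$$|L|_\rho=\max_i\|a_i\|\rho^{q^i},\qquad
d_\rho(L)=\max\{d(a_i)\ |\ \|a_i\|\rho^{q^i}=|L|_\rho\}.$$
The slopes of the polygon belong to the divisible group $\log|C^*|$. So $i$ is
dominant if and only if $\|a_i\|\rho^{q^i}=|L|_\rho$ for some
$\rho\in|C^*|$. Therefore, a monic $L$ is balanced if and only if
$d_\rho(L)\leqslant0$ for all $\rho\in|C^*|$.

\begin{Lem}\label{L1.3}
Let $L_1,L_2\in F\{\tau\}$ be non-zero, $\rho\in|C^*|$ and
$\rho'=|L_2|_\rho$. Then
$d_\rho(L_1L_2)=d_{\rho'}(L_1)+d_\rho(L_2)$.
\end{Lem}

\begin{proof}
Choose $c,c',c''\in C^*$ with $|c|=\rho$, $|c'|=\rho'$ and
$|c''|=|L_1|_{\rho'}$. Replace $L_2$ by $c'^{-1}L_2c$ and $L_1$ by
$c''^{-1}L_1c'$. We are reduced to the case $\rho=|L_1|_1=|L_2|_1=1$.

Now $\bar L_1$, $\bar L_2$ and their product are non-zero elements of
$k(t)\{\tau\}$. For each of the three operators, $d_1$ is the largest degree
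of a coefficient of its reduction. This degree is additive in products,
because $t$ is central in $k(t)\{\tau\}$ and the leading coefficients at
$t=\infty$ multiply in the domain $k\{\tau\}$.
\end{proof}

\begin{Lem}\label{L1.4}
Let $m\in M$ be cyclic, let $0\ne y\in M$ satisfy $\tau y=y$, and set
$N=M\cap Fy$. Then $N$ and $M'=M/N$ are $\tau$-modules, and the image $m'$ of
$m$ in $M'$ is cyclic. The equation of $m$ is balanced if and only if the
equation of $m'$ is balanced.
\end{Lem}

\begin{proof}
The submodule $N$ is saturated of rank $1$ and $\tau N=N$. So $N$ and $M'$
are $\tau$-modules. The vectors $\tau^nm'$ span $M'\otimes_TF$, so $m'$ is
cyclic.

Let $L$ and $L'$ be the monic equations of $m$ and $m'$. Then $L'm=gy$ with
$g\in F$, and $g\neq0$ because $L'$ has order $r-1$. Set $u=\sigma(g)/g$. The
operator $(\tau-u)L'$ is monic of order $r$ and kills $m$, so it equals $L$.
Since $d(u)=0$, we have $d_{\rho'}(\tau-u)=0$ for all $\rho'$. By
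Lemma \ref{L1.3}, $d_\rho(L)=d_\rho(L')$ for all $\rho$.
\end{proof}

\section{Reformulation of the problem of B\"ockle and Hartl}\label{S2}

\subsection{Review of families}\label{S2.1}

Let $K\supset\F_q$ be a field complete for a non-trivial non-archimedean
absolute value. Let $R$ be a $K$-affinoid algebra and $X$ its Berkovich
spectrum. All affinoid algebras and domains are strict. Thus the finite unions
of affinoid domains in $X$ correspond to the quasi-compact admissible open
subspaces of the rigid space $\mathrm{Sp}\,R$.

Let $\sigma$ act on $R\langle t\rangle$ by raising the coefficients to the
$q$-th power. A {\it family of $\tau$-modules} over $X$ is a finite projective
$R\langle t\rangle$-module $\M$ with a $\sigma$-linear map $\tau$ which induces
an isomorphism $\sigma^*\M\to\M$. For $x\in X$, let $C_x$ be the completed
algebraic closure of the completed residue field $\mathcal H(x)$. The fibre
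$M_x=\M\otimes C_x\langle t\rangle$ is a $\tau$-module. Set
$$Z(\M)=\{x\in X\ |\ M_x\text{ is not trivial}\}.$$

Any family of $t$-motives gives a family of $\tau$-modules. Indeed, the
cokernel of $\sigma^*\M\to\M$ is killed by a power of $t-\theta$, and
$t-\theta$ is a unit of $R\langle t\rangle$ because $|\theta|>1$. The general
coefficient rings $A$ of \cite{BH} are covered too. Choose a non-constant map
$\F_q[t]\to A$, and let $M^\tau$ be the module of invariants of a fibre $M$.
The map
$$M^\tau\otimes_A(A\otimes_{\F_q[t]}T)=M^\tau\otimes_{\F_q[t]}T
\longrightarrow M$$
is the same for the two coefficient rings, and triviality means that it is
bijective.

We need three published results.
\medskip

$\bullet$\ (\cite[Satz 1]{Lu}) A finite projective $R\langle t\rangle$-module
becomes free over the members of a finite affinoid covering of $X$.
\medskip

$\bullet$\ (\cite[Corollary 3.7.4]{Be1}) Smooth morphisms of Berkovich spaces
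are open. In particular, the projections $\mathbb A^n_X\to X$ are open.
\medskip

$\bullet$\ (\cite[Corollary 6.2.2]{Be2}, \cite[Th\'eor\`eme 3.2]{Du}) Let
$f_1,\dots,f_n\in R^*$. Then the image of the map
$x\mapsto(-\log|f_l(x)|)_l$ from $X$ to $\R^n$ is a finite union of compact
polytopes, each given by finitely many inequalities
\begin{equation}\label{E2.1}
\nu_1\xi_1+\dots+\nu_n\xi_n\leqslant\gamma,\qquad
\nu_l\in\Z,\ \ \gamma\in\log|K^*| .
\end{equation}

The next proposition is the openness theorem of \cite{BH}. We include a short
proof for completeness.

\begin{Prop}\label{P2.1}
The set $Z(\M)$ is closed in $X$.
\end{Prop}

\begin{proof}
We can assume that $\M$ is free with matrix
$\Phi\in\GL_r(R\langle t\rangle)$. For $D\geqslant0$, consider the affine
space over $X$ which parametrizes the $r\times r$ polynomial matrices $\Psi$
of degree at most $D$ in $t$. Let $U_D$ be its subset where
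$$\|\det\Psi-\det\Psi(0)\|<|\det\Psi(0)|,\qquad
\|\Psi^{\rm adj}\,\Phi\,\sigma(\Psi)-\det\Psi\|<\|\det\Psi\| .$$
Here $\Psi^{\rm adj}$ is the adjugate matrix. All terms are continuous
functions of the point, so $U_D$ is open, and so is its image in $X$. The two
conditions say that $\Psi$ is invertible over the Tate algebra and that
$\|\Psi^{-1}\Phi\,\sigma(\Psi)-1\|<1$.

If $M_x$ is trivial, a sufficiently long truncation of a trivializing matrix
gives a point of some $U_D$ over $x$. Conversely, a non-empty fibre of $U_D$
over $x$ is open in an affine space over $\mathcal H(x)$. Hence it has a point
with coordinates in a finite separable extension of $\mathcal H(x)$. Then
$M_x$ is trivial by Lemma \ref{L1.1}\,a). So $X\setminus Z(\M)$ is the union
of the images of the sets $U_D$.
\end{proof}

This proof also shows that a trivial fibre is trivialized over a finite
separable extension of $\mathcal H(x)$. So $X\setminus Z(\M)$ is the locus of
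analytic triviality from \cite{BH}.

\subsection{Statement of the main theorems}\label{S2.2}

\begin{Thm}\label{T2.2}
For any family $\M$ of $\tau$-modules over an affinoid space $X$, the set
$Z(\M)$ is a finite union of affinoid domains in $X$.
\end{Thm}

We deduce this from a statement about a single $\tau$-module.

\begin{Thm}\label{T2.3}
Let $M$ be a $\tau$-module and let $L$ be an equation of any cyclic vector of
$M$. Then $M$ is trivial if and only if $L$ is balanced.
\end{Thm}

\subsection{Reduction to Theorem \ref{T2.3}}\label{S2.3}

Assume Theorem \ref{T2.3}. To prove Theorem \ref{T2.2}, we may replace $X$ by
the members of any finite affinoid covering. So we can assume that $\M$ is
free of rank $r\geqslant1$.

Let $m\in\M$ have coordinates in $K$. For $0\leqslant i\leqslant r$, let
$$a_i=\sum_ja_{ij}t^j\in R\langle t\rangle$$
be $(-1)^i$ times the determinant of the vectors $m,\dots,\tau^rm$ with
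$\tau^im$ omitted. Then $\sum a_i\tau^im=0$. By Lemma \ref{L1.2}, for each
$x\in X$ we can choose $m$ so that $a_{rj}(x)\ne0$ for some $j$. This
inequality holds on an affinoid neighbourhood of $x$. Since $X$ is compact, we
can assume that one vector $m$ is cyclic in all fibres. By
Theorem \ref{T2.3},
$$Z(\M)=\Big\{x\in X\ \Big|\ \sum a_i(x)\tau^i\text{ is not balanced}\Big\}.$$

The functions $\|a_0(x)\|$ and $\|a_r(x)\|$ are continuous and positive on
$X$. Choose $c\in|K^*|$ which is strictly less than all their values. By
convexity, $\|a_i(x)\|>c$ whenever $i$ is dominant at $x$. Hence any
coefficients with $|a_{ij}(x)|\leqslant c$ can be replaced by $0$ without
changing the dominant indices at $x$, or the degrees $d(a_i(x))$ for these
indices.

All but finitely many $a_{ij}$ satisfy $|a_{ij}|\leqslant c$ on $X$. After
passing to a finite covering by Laurent domains, we can assume that each of
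the others satisfies either $|a_{ij}|\leqslant c$ on $X$ or
$|a_{ij}|\geqslant c$ on $X$. Discard all coefficients of the first kind. The
remaining ones are finitely many units $f_1,\dots,f_n$ of $R$. Set
$$\trop:X\longrightarrow\R^n,\qquad x\mapsto(-\log|f_l(x)|)_l .$$

Now $-\log\|a_i(x)\|$ is the minimum of certain coordinates of $\trop(x)$, and
$d(a_i(x))$ is determined by the set of coordinates which attain this minimum.
An index is dominant if and only if its point lies on or below every chord
joining a point on its left to a point on its right. Therefore,
$Z(\M)=\trop^{-1}(S)$, where $S\subset\R^n$ is a finite Boolean combination of
half-spaces of the form \eqref{E2.1}.

Consider $P=S\cap\trop(X)$. By the third result quoted in
Subsection \ref{S2.1}, $P$ is also such a Boolean combination. So $P$ is a
finite union of non-empty convex sets $P_\alpha$, each given by finitely many
inequalities \eqref{E2.1}, some of them made strict. The closure
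$\overline P_\alpha$ is given by the corresponding non-strict inequalities.

On the other hand, $P=\trop(Z(\M))$ is compact by Proposition \ref{P2.1}.
Hence $P=\bigcup\overline P_\alpha$ and
$$Z(\M)=\bigcup_\alpha\trop^{-1}(\overline P_\alpha).$$
Each $\trop^{-1}(\overline P_\alpha)$ is given by finitely many conditions
$|f_1^{-\nu_1}\cdots f_n^{-\nu_n}|\leqslant|b|$ with $b\in K^*$. So it is an
affinoid domain, and Theorem \ref{T2.2} is reduced to Theorem \ref{T2.3}.

\section{Proof of Theorem \ref{T2.3}}\label{S3}

In Subsections \ref{S3.1}--\ref{S3.3}, $M=T^r$ is a $\tau$-module of rank
$r\geqslant1$ with matrix $\Phi$, and $m$ is a cyclic vector whose equation
is balanced. We construct a non-zero invariant vector in $M$.

\subsection{Normalization of $m$}\label{S3.1}

Let $L=\tau^r+\sum_{i<r}a_i\tau^i$ be the monic equation of $m$. Replacing $m$
by $cm$ with $c\in C^*$ multiplies $a_i$ by $c^{q^r-q^i}$. Since $a_0\ne0$ and
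$|C^*|$ is divisible, we can assume that
$$\max_{i<r}\|a_i\|=1 .$$
The indices with $\|a_i\|=1$ are then dominant. So \eqref{E1.1} gives
\begin{equation}\label{E3.1}
\bar a_i=0\quad\text{or}\quad\deg\bar a_i\leqslant0,\qquad 0\leqslant i<r .
\end{equation}

Set $m_n=\tau^nm$. Applying $\tau^n$ to the relation $Lm=0$, we obtain
\begin{equation}\label{E3.2}
m_{n+r}+\sum_{i<r}\sigma^n(a_i)\,m_{n+i}=0,\qquad n\geqslant0 .
\end{equation}

\begin{Lem}\label{L3.1}
{\rm a)} For all $n$, $\|m_n\|\leqslant\mu:=\max_{i<r}\|m_i\|$;

{\rm b)} the sequence $m_n$ does not tend to $0$.
\end{Lem}

\begin{proof}
Part a) follows from \eqref{E3.2} by induction.

For b), consider $\Lambda=\bigoplus_{i<r}O_Fm_i$. This lattice is stable under
$\tau$, and
$$\Lambda/\m_F\Lambda\simeq k(t)\{\tau\}/k(t)\{\tau\}\bar L,\qquad
m_n\mapsto\tau^n .$$
Suppose $m_n\to0$. Then the coordinates of $m_n$ in the basis
$m_0,\dots,m_{r-1}$ of $F^r$ also tend to $0$. So $m_n\in\m_F\Lambda$ for some
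$n$, that is, $\tau^n=Q\bar L$ with $Q\in k(t)\{\tau\}$. Both the highest and
the lowest exponents of $\tau$ are additive in products, so $\bar L$ has only
one term. This contradicts the normalization of $m$.
\end{proof}

\subsection{The tails of $m_n$}\label{S3.2}

For $D\geqslant0$ and $f=\sum f_jt^j\in T$, set
$$\|f\|_{>D}=\max_{j>D}|f_j| .$$
This is an ultrametric seminorm. We extend it to $T^r$ by taking the maximum
over the coordinates.

\begin{Lem}\label{L3.2}
Let $h\in O[t]$ have degree at most $s$. Then
$\|hf\|_{>D+s}\leqslant\|f\|_{>D}$ for all $f\in T$. If $h$ is monic of degree
$s$, equality holds.
\end{Lem}

\begin{proof}
For $j>D$, the coefficient of $t^{j+s}$ in $hf$ is an $O$-linear combination
of $f_j,\dots,f_{j+s}$. This gives the inequality.

Suppose $h$ is monic of degree $s$ and $\|f\|_{>D}\ne0$. Take the largest $j$
with $|f_j|=\|f\|_{>D}$. In the above combination, $f_j$ has coefficient $1$
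and all other terms are strictly smaller. So its absolute value is $|f_j|$.
\end{proof}

\begin{Prop}\label{P3.3}
For any $\eta>0$, there is $D$ such that $\|m_n\|_{>D}\leqslant\eta$ for all
$n\geqslant0$.
\end{Prop}

\begin{proof}
Choose a monic $h\in O[t]$ such that $\bar h$ is a common denominator of all
$\bar a_i$. Let $s$ be its degree. By \eqref{E3.1}, each $\bar h\bar a_i$ is a
polynomial of degree at most $s$. So there is $0<\varepsilon<1$ such that for
all $i<r$,
$$ha_i=h_i+g_i,\qquad h_i\in O[t],\ \ \deg h_i\leqslant s,\qquad
g_i\in F,\ \ \|g_i\|\leqslant\varepsilon .$$
Multiplying \eqref{E3.2} by $\sigma^n(h)$, we get
$$\sigma^n(h)\,m_{n+r}+\sum_{i<r}\sigma^n(h_i)\,m_{n+i}
=-\sum_{i<r}\sigma^n(g_i)\,m_{n+i}.$$
The left-hand side belongs to $T^r$. The right-hand side has norm at most
$\mu\,\varepsilon^{q^n}$. The polynomials $\sigma^n(h_i)\in O[t]$ have degree
at most $s$, and $\sigma^n(h)\in O[t]$ is monic of degree $s$. Apply
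$\|\cdot\|_{>D+s}$ and use Lemma \ref{L3.2}. For every $D$ and $n$, this gives
\begin{equation}\label{E3.3}
\|m_{n+r}\|_{>D}\leqslant
\max\Big(\mu\,\varepsilon^{q^n},\ \max_{i<r}\|m_{n+i}\|_{>D}\Big).
\end{equation}

Choose $n_0$ with $\mu\,\varepsilon^{q^{n_0}}\leqslant\eta$. Then choose $D$
such that $\|m_n\|_{>D}\leqslant\eta$ for the finitely many $n<n_0+r$. By
\eqref{E3.3} and induction, the same bound holds for all $n$.
\end{proof}

\subsection{Construction of an invariant vector}\label{S3.3}

Introduce the following $O$-submodules of $M$:
\medskip

--- $M^b$ consists of all $y$ such that the sequence $\tau^ny$ is bounded;
\medskip

--- $M^0$ consists of all $y$ such that $\tau^ny\to0$.
\medskip

We have $\m M^b\subset M^0$, because $\tau^n(cy)=c^{q^n}\tau^ny$. So
$W=M^b/M^0$ is a $k$-vector space, and $\tau$ induces an injective $q$-linear
map on $W$. By Lemma \ref{L3.1}, $m$ belongs to $M^b$ and its class $w\in W$
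is non-zero.

\begin{Prop}\label{P3.4}
There is $y\in M$ such that $y\ne0$ and $\tau y=y$.
\end{Prop}

\begin{proof}
Choose $\eta>0$ with $\|\Phi\|\eta^{q-1}<1$. Since
$\|\tau z\|\leqslant\|\Phi\|\,\|z\|^q$, every $z\in M$ with
$\|z\|\leqslant\eta$ belongs to $M^0$.

Take $D$ from Proposition \ref{P3.3}. The truncations of the vectors $m_n$ in
degrees $\leqslant D$ lie in a $C$-vector space of dimension $r(D+1)$. So they
satisfy a linear relation with finitely many coefficients $c_n\in O$, where
$\max|c_n|=1$. Then $\|\sum c_nm_n\|\leqslant\eta$. Hence
$$\sum\bar c_n\,\tau^nw=0$$
in $W$, and not all $\bar c_n$ vanish.

It follows that the vectors $\tau^nw$ span a non-zero finite-dimensional
$\tau$-stable subspace of $W$. The field $k$ is algebraically closed, and
$\tau$ is injective, hence bijective, on this subspace. By Lang's theorem, a
finite-dimensional $k$-vector space with a bijective $q$-linear map has a
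basis of fixed vectors. So there is $z\in M^b\setminus M^0$ such that
$\tau z-z\in M^0$.

Then $\tau^{n+1}z-\tau^nz\to0$, and the sequence $\tau^nz$ converges in $M$.
Its limit $y$ is fixed by $\tau$, and $y\ne0$ because $z\notin M^0$.
\end{proof}

\subsection{Completion of the proof}\label{S3.4}

We use induction on the rank $r$. For $r=0$, the module is trivial and the
equation $L=1$ is balanced. Let $r\geqslant1$ and let $m$ be a cyclic vector
with equation $L$.

Suppose $M$ is trivial. Apply Lemma \ref{L1.4} to a member $y$ of an invariant
basis. Then $N=Ty$ and $M'$ is trivial. By induction, the equation of $m'$ is
balanced. Hence $L$ is balanced.

Suppose $L$ is balanced. Apply Lemma \ref{L1.4} to the vector $y$ from
Proposition \ref{P3.4}. The equation of $m'$ is balanced, so $M'$ is trivial
by induction. The submodule $N$ is trivial by Lemma \ref{L1.1}\,b). Therefore,
$M$ is trivial by Lemma \ref{L1.1}\,c).

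This proves Theorem \ref{T2.3}, and with it Theorem \ref{T2.2}.\qed

\section{Applications and examples}\label{S4}

\subsection{The shape of the uniformizable locus}\label{S4.1}

In a suitable model of the base, uniformizability depends only on the
reduction of the point.

\begin{Cor}\label{C4.1}
Let $\M$ be a family of $\tau$-modules over an affinoid space $X$. There are a
formal model of $X$ and a Zariski closed subset $Y$ of its special fibre such
that $M_x$ is trivial if and only if $x$ specializes into $Y$.
\end{Cor}

\begin{proof}
By \cite[Lemma 4.4]{BL}, a quasi-compact admissible open subspace of $X$ is
the generic fibre of an open subscheme in some formal model of $X$. Apply this
to $Z(\M)$ and take for $Y$ the complement of the open subscheme.
\end{proof}

For algebraic families, the condition is semi-algebraic, uniformly in $C$.

\begin{Cor}\label{C4.2}
Fix $q$, $r$ and $D$. There is a finite Boolean combination of inequalities
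$|P|\leqslant|Q|$, where $P$ and $Q$ are polynomials over $\F_{q^r}$ in
$r^2(D+1)$ variables, with the following property. For any $C$ and any
$\Phi\in\mathrm M_r(C[t])$ of degree at most $D$, the coefficients of $\Phi$
satisfy it if and only if $\Psi=\Phi\,\sigma(\Psi)$ for some
$\Psi\in\GL_r(T)$.
\end{Cor}

\begin{proof}
By Lemma \ref{L1.2} and Theorem \ref{T2.3}, such a $\Psi$ exists if and only if
$\det\Phi$ is a unit of $T$ and one of the finitely many vectors
$m\in\F_{q^r}^{\,r}$ is cyclic with a balanced equation. This equation is
given by the determinants from Subsection \ref{S2.3}. They have bounded degree
in $t$, and their coefficients are polynomials in the coefficients of $\Phi$.
So all these conditions have the required form.
\end{proof}

\subsection{A family of dimension $2$}\label{S4.2}

For a Drinfeld module $t\mapsto\theta+g_1\tau+\dots+g_r\tau^r$, we can take
$L=(\theta-t)+g_1\tau+\dots+g_r\tau^r$. All its non-zero coefficients have
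Weierstrass degree $0$. So Theorem \ref{T2.3} recovers the uniformizability
of Drinfeld modules.

Now consider the $t$-module $E_A$ over $\C_\infty$ given by
$$t\mapsto\theta+A\tau+\tau^2,\qquad
A=\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}.$$
It has dimension $2$ and rank $4$. If $\beta=0$, then $E_A$ is an extension of
two Drinfeld modules, and it is uniformizable by Lemma \ref{L1.1}\,c). If
$\beta\ne0$, set $b=\beta^{-1}$, $\omega=b+b^{q^2}$ and
\begin{gather*}
c_0=\theta^{q+1}b,\qquad c_1=\theta^q(\alpha b+\delta^qb^q),\\
c_2=(\theta b)^{q^2}+\theta^qb+(\alpha\delta b)^q-\gamma^q,\\
c_3=(\alpha b)^{q^2}+(\delta b)^q,\qquad c_4=b^{q^2}.
\end{gather*}

\begin{Prop}\label{P4.3}
The $t$-module $E_A$ is not uniformizable if and only if $\beta\ne0$,
$|c_2|\leqslant|\omega|$, and
$$|c_i|^{q^j-q^2}\,|c_j|^{q^2-q^i}\leqslant|\omega|^{q^j-q^i}
\quad\text{for all } i\in\{0,1\},\ j\in\{3,4\}.$$
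\end{Prop}

\begin{proof}
Let $\beta\ne0$. The motive of $E_A$ has generators $e_1,e_2$ over
$\C_\infty\{\tau\}$ with
$$(\tau^2+\alpha\tau+\theta-t)e_1=-\beta\tau e_2,\qquad
(\tau^2+\delta\tau+\theta-t)e_2=-\gamma\tau e_1 .$$
The $F$-span of the vectors $\tau^ne_1$ contains $\tau e_2$. The map $\tau$ is
bijective on this finite-dimensional span, so the span contains $e_2$. Thus
$e_1$ is cyclic.

Apply $\tau$ to the second relation and eliminate $\tau e_2$. We obtain the
equation
$$L=(\tau^2+\delta^q\tau+\theta^q-t)\,b\,(\tau^2+\alpha\tau+\theta-t)
-\gamma^q\tau^2$$
of $e_1$. Its coefficients are
\begin{gather*}
a_0=c_0(1-t/\theta)(1-t/\theta^q),\qquad a_1=c_1(1-t/\theta^q),\\
a_2=c_2-\omega t,\qquad a_3=c_3,\qquad a_4=c_4 .
\end{gather*}
For $i\ne2$, we have $\|a_i\|=|c_i|$, and $d(a_i)=0$ whenever $a_i\ne0$. So $L$
fails to be balanced exactly when $d(a_2)=1$ and the index $2$ is dominant.

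The first condition means that $\omega\ne0$ and $|c_2|\leqslant|\omega|$. In
this case $\|a_2\|=|\omega|$, and the second condition is given by the four
chord inequalities in the statement. Finally, the inequality with $i=0$ and
$j=4$ already implies $\omega\ne0$.
\end{proof}

For example, let $q=2$, $\alpha=\theta$, $\beta=\theta^6$,
$\gamma=\theta^{-2}$ and $\delta=0$, cf.\ \cite[Section 4]{GL}. With the
normalization $\mathrm{ord}\,\theta=-1$, the orders of $c_0,\dots,c_4$ are
$3,3,20,20,24$, and $\mathrm{ord}\,\omega=6$. The point $(4,6)$ lies on the
side of the Newton polygon joining $(2,3)$ and $(16,24)$. So $E_A$ is not
uniformizable.

\subsection{The limits of Theorem \ref{T2.2}}\label{S4.3}

First, $\tau$ must be assumed bijective. Let $X$ be the closed unit bidisc with
coordinates $u,v$, and consider the module of rank $1$ with
$\tau=(u+vt)\sigma$. A fibre has an invariant basis if and only if $u+vt$ is a
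unit, that is, $|u|>|v|$. The complementary set $\{|u|\leqslant|v|\}$ contains
the origin but no neighbourhood of it. So it is not a finite union of affinoid
domains.

Second, triviality means that $M^\tau$ has the largest possible rank over
$\F_q[t]$, and the theorem has no analogue for intermediate ranks. Let $X$ be
the closed unit disc over $\C_\infty$ with coordinate $u$. Consider the family
with basis $e_1,e_2,e_3$ and
$$\tau e_1=e_2,\qquad\tau e_2=te_2-e_1,\qquad\tau e_3=e_3+ue_1 .$$

\begin{Prop}\label{P4.4}
In this family, $M_x^\tau=0$ if and only if $x$ is the Gauss point of $X$.
\end{Prop}

\begin{proof}
Set $C=C_x$. The matrix of $\tau$ belongs to $\GL_3(O[t])$, so
$\|\tau y\|=\|y\|^q$. Hence a non-zero invariant vector has norm $1$ and gives
a non-zero invariant vector in $k[t]^3$. Conversely, if $y$ lifts a non-zero
invariant vector in $k[t]^3$, then $\tau^ny$ converges to a non-zero element
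of $M_x^\tau$.

Let $f$ and $g$ be the second and third coordinates of an invariant vector in
$k[t]^3$. Eliminating the first coordinate, we see that $M_x^\tau\ne0$ if and
only if the equation
\begin{equation}\label{E4.1}
\sigma^2f-t\,\sigma f+f=\bar u^qg,\qquad f\in k[t],\ \ g\in\F_q[t],
\end{equation}
has a solution $(f,g)\ne(0,0)$.

If $x$ is not the Gauss point, then $\bar u\in\F_{q^n}$ for some $n$. The
left-hand side of \eqref{E4.1} raises the degree of $f$ by $1$, so it defines
an injective $\F_q[t]$-linear endomorphism of $\F_{q^n}[t]$. Its cokernel is
torsion, and \eqref{E4.1} has a solution with $g\ne0$.

If $x$ is the Gauss point, then $\bar u$ is transcendental over $\F_q$. Choose
a valuation $v$ of $k$ with $v(\bar u)=-1$. A non-zero solution must have
$f\ne0$. Write $f=\sum_{j\leqslant n}f_jt^j$ with $f_n\ne0$, and
$g=\sum g_jt^j$. The coefficient of $t^{n+1}$ in \eqref{E4.1} gives
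$v(f_n)=-1$. For $0\leqslant j\leqslant n$, we have
$$f_{j-1}^q=f_j^{q^2}+f_j-\bar u^qg_j .$$
So $v(f_j)\leqslant-1$ implies $v(f_{j-1})=q\,v(f_j)$. By descending
induction $f_{-1}\ne0$, which is impossible.
\end{proof}

\end{document}
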